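\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\GF}{GF}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Bounded clique sums do not decompose the near-regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mayhew, Whittle, and Van Zwam showed that 3-sums are not enough to decompose the near-regular matroids into signed-graphic matroids, their duals, and finitely many others. They conjectured that it is enough to add sums along $M(K_4)$ and the duals of such sums. We disprove this, under the usual convention that summands are smaller than their sum. In fact no bound on the size of the cliques is enough, even if all frame matroids and their duals count as basic. We also show that, for large $n$, the highest connectivity of a near-regular matroid with an $M(K_n)\oplus M(K_n)^*$-minor is exactly 4.
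\end{abstract}

\section{Introduction}
The model for decomposition theorems in matroid theory is Seymour's description of the matroids that are representable over all fields.

\begin{theorem}[Seymour~\cite{Sey80}]\label{thm:seymour}
Every regular matroid can be built from graphic matroids, cographic matroids, and copies of $R_{10}$ by $1$-, $2$-, and $3$-sums.
\end{theorem}

In Seymour's definition of these sums, \emph{both summands have fewer elements than the sum}. We keep this convention for all sums in this paper, and discuss its role in Section~\ref{sec:conj}.

A matroid is \emph{near-regular} if it is representable over all fields with at least three elements. It is \emph{signed-graphic} if it has a $\GF(3)$-representation in which no column has more than two nonzero entries. Whittle~\cite{Whi97} asked for a near-regular version of Theorem~\ref{thm:seymour}, and signed-graphic matroids were expected to take the place of the graphic ones. The following result shows that 3-sums cannot achieve this.

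\begin{theorem}[{Mayhew, Whittle, and Van Zwam~\cite[Theorem 1.5]{MWZ}}]\label{thm:mwz}
For any graphs $G_1$ and $G_2$, some internally $4$-connected near-regular matroid has an $M(G_1)$-minor and an $M(G_2)^*$-minor.
\end{theorem}

The same authors proposed a repair. Suppose that $M_1$ is graphic, that $E(M_1)\cap E(M_2)=X$, and that $M_1|X=M_2|X\cong M(K_k)$. Deleting $X$ from the generalized parallel connection $P_X(M_1,M_2)$ gives the \emph{graph $k$-clique sum} of $M_1$ and $M_2$.

\begin{conjecture}[{\cite[Conjecture 5.2]{MWZ}}]\label{con:mwz}
There is a finite set $\mathcal C$ such that every near-regular matroid can be built from signed-graphic matroids, their duals, and members of $\mathcal C$, using $1$-, $2$-, and $3$-sums, graph $k$-clique sums with $k\le4$, and the duals of these clique sums.
\end{conjecture}

Several results bear on this conjecture. Slilaty and Qin~\cite{SQ07} decomposed the signed-graphic matroids that are representable over $\GF(4)$. Clark, Grace, Oxley, and Van Zwam~\cite{CGOZ} showed that large near-regular matroids of sufficiently high connectivity are signed-graphic up to duality. Their proof assumes a modified form of results announced by Geelen, Gerards, and Whittle~\cite{GGW15}. Grace and Van Zwam~\cite{GZ18} used sums along $M(K_4)$ to construct dyadic matroids of high vertical connectivity that are far from frame matroids and their duals.

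To state our main result we extend internal 4-connectivity to higher orders.

\begin{definition}
A matroid is \emph{$k$-cohesive} if, for each $j\le k$, every $j$-separating partition of its ground set has a side with at most $\binom j2$ elements.
\end{definition}

Thus 3-cohesive means internally 4-connected, and $M(K_n)$ is $k$-cohesive for all $k$.

\begin{theorem}\label{thm:main}
Let $k$ and $n$ be positive integers. There is a $k$-cohesive near-regular matroid $M$ such that no minor of $M$ obtained by removing at most $n$ elements is a frame matroid or the dual of a frame matroid.
\end{theorem}

\begin{corollary}\label{cor:false}
Conjecture~\ref{con:mwz} is false. It remains false if the bound $4$ is replaced by any constant and signed-graphic matroids are replaced by frame matroids.
\end{corollary}

Theorem~\ref{thm:main} needs a new kind of example. Our second result strengthens Theorem~\ref{thm:mwz}, and shows that joining a graphic matroid to a cographic one leads no further.

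\begin{theorem}\label{thm:four}\leavevmode
\begin{enumerate}
\item For any graphs $G_1$ and $G_2$, some $4$-connected near-regular matroid has an $M(G_1)\oplus M(G_2)^*$-minor.
\item There is an integer $n$ such that no vertically $5$-connected near-regular matroid has an $M(K_n)\oplus M(K_n)^*$-minor.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} collects definitions and known facts. In Section~\ref{sec:proj} we obtain a class of near-regular matroids by projecting planar graphs. We use it in Section~\ref{sec:need} to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:false}. Theorem~\ref{thm:four} is proved in Section~\ref{sec:four}, and Section~\ref{sec:conj} describes what remains open. For undefined terms and standard results see Oxley~\cite{Oxl}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Connectivity}
For a partition $(A,B)$ of $E(M)$ we write
\[
\lambda_M(A)=r(A)+r(B)-r(M)=r(A)+r^*(A)-|A|=r(M\del A)-r(M/A).
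\]
This function is symmetric, submodular, and invariant under duality. The partition is \emph{$k$-separating} if $\lambda_M(A)<k$. A matroid is \emph{vertically $k$-connected} if every $(k-1)$-separating partition has a spanning side.

\begin{lemma}\label{lem:lambda}
Let $N$ be a minor of $M$, let $(A,B)$ be a partition of $E(M)$, and let $A'=A\cap E(N)$.
\begin{enumerate}
\item $\lambda_N(A')\le\lambda_M(A)\le\lambda_N(A')+|E(M)-E(N)|$.
\item If $B\subseteq E(N)$ and $\lambda_N(B)=\lambda_M(B)$, then $N\del A'=M\del A$ and $N/A'=M/A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is standard. For the second, each matroid in the list $M\del A$, $N\del A'$, $N/A'$, $M/A$ is a quotient of the one before it. The hypothesis forces the first two to have equal rank, and also the last two. A quotient of equal rank is the matroid itself.
\end{proof}

We use Tutte's Linking Theorem in a form due to Geelen, Gerards, and Whittle~\cite{GGW07}; see also \cite[Section 2]{GN15}.

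\begin{theorem}\label{thm:link}
Let $X,Y\subseteq E(M)$ be disjoint. Then $M$ has a minor $N$ on $X\cup Y$ with $N|X=M|X$, $N|Y=M|Y$, and
$\lambda_N(X)=\min\{\lambda_M(Z):X\subseteq Z\subseteq E(M)-Y\}$.
\end{theorem}

\subsection{Graphs and frame matroids}
Let $G=(V,E)$ be a graph, oriented arbitrarily, and let $\F$ be a field. We identify vertices and edges with unit vectors, and sets with their characteristic vectors. The linear map $\partial:\F^E\to\F^V$ sends an edge from $u$ to $v$ to $v-u$. Its transpose is $\delta$. So $\ker\partial$ is the cycle space of $G$, and the image of $\delta$ is the cut space. If $G$ is connected, the image of $\partial$ is the space $\F^V_0$ of vectors with coordinate sum zero. For $u\in\F^V$ and $S\subseteq V$, let $u(S)$ be the sum of the coordinates of $u$ in $S$.

In a represented matroid, $\spn X$ denotes the linear span of $X$. Recall that a $\GF(3)$-representation of a matroid is unique up to row operations and column scaling.

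A \emph{frame matroid} is a restriction of a matroid that has a basis $V$ such that each element is spanned by at most two members of $V$. This class is minor-closed and contains the signed-graphic matroids. The next lemma is a known observation; compare DeVos and Funk~\cite[Proposition 3.6]{DF18}.

\begin{lemma}\label{lem:frame}
In a connected frame matroid $M$, each element is avoided by at most two connected non-binary hyperplanes.
\end{lemma}

\begin{proof}
We may assume that $M$ is non-binary. By Zaslavsky~\cite{Zas94}, $E(M)$ is the edge set of a biased graph in which $r(X)$ equals $|V(X)|$ minus the number of balanced components of $X$, and balanced sets give graphic restrictions. So $r(X)=|V(X)|$ whenever $M|X$ is connected and non-binary. Hence a connected non-binary hyperplane $H$ misses exactly one vertex of $V(E(M))$. Being a flat, $H$ consists of all edges not incident with that vertex. Since an edge has at most two ends, the lemma follows.
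\end{proof}

\section{Projections of planar graphs}\label{sec:proj}
A \emph{disc graph} is a graph drawn without crossings in a closed disc, meeting the boundary in exactly seven vertices $t_1,\dots,t_7$, in this cyclic order. These vertices are its \emph{terminals}.

\begin{definition}
Let $G=(V,E)$ be a disc graph. Let $x,y,z$ be nonzero elements of a field $\F$ with $x+y+z=0$, and let $U$ be the 3-dimensional subspace of $\F^V_0$ spanned by
\[
u_1=t_1-t_3,\qquad u_2=xt_1+yt_2+zt_4,\qquad u_3=x(t_1-t_7)+z(t_5-t_6).
\]
Then $Q(G)$ is the matroid on $E$ represented by the vectors $\partial e$ in $\F^V/U$.
\end{definition}

Suitable $x,y,z$ exist in every field other than $\GF(2)$. Over $\GF(3)$ we always take $x=y=z=1$.

\begin{theorem}\label{thm:nearreg}
The matroid $Q(G)$ does not depend on $\F$, $x$, $y$, or $z$. In particular, it is near-regular.
\end{theorem}

\begin{proof}
By adding edges we may assume that $G$ is connected, so $Q(G)$ has rank $|V|-4$. Every basis is then a spanning forest with four components. Let $B$ be any such forest. Let $V_0,\dots,V_3$ be the vertex sets of its components, where $t_1\in V_0$. Then $B$ is a basis if and only if
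\[
D=\det\big(u_i(V_j)\big)_{1\le i,j\le3}
\]
is nonzero. Using only the relation $x+y+z=0$, we will write $D$ as zero or as a signed monomial in $x,y,z$. This proves the theorem.

Since $G$ is drawn in a disc, the components do not \emph{cross}: there are no $a<b<c<d$ with $t_a,t_c$ in one component and $t_b,t_d$ in another.

If $t_3\in V_0$ then $D=0$. So assume that $t_3\in V_3$. Then
\[
\pm D=u_2(V_1)u_3(V_2)-u_2(V_2)u_3(V_1),
\]
and $u_2(V_1),u_2(V_2)\in\{0,y,z,-x\}$.

Suppose that one of $V_1,V_2$, say $V_1$, contains $t_5$ and $t_7$ but not $t_6$. As components do not cross, the component of $t_6$ contains no other terminal. It must therefore be $V_2$, and $D=\pm z\,u_2(V_1)$.

In all other cases $u_3(V_1),u_3(V_2)\in\{0,z,-z,-x,y\}$. So we are done unless all four entries are nonzero. We may then assume that $t_2\in V_1$ and $t_4\in V_2$, and both sets meet $\{t_5,t_6,t_7\}$. If $t_5\notin V_2$, then the component of $t_5$ contains one of $t_1,t_2,t_3$, and it crosses $V_2$. Hence $t_5\in V_2$. Since $u_3(V_2)\ne0$ and $V_1$ meets $\{t_6,t_7\}$, the set $V_2$ contains neither $t_6$ nor $t_7$. Thus $u_3(V_2)=z$ and $u_3(V_1)\in\{-z,-x,y\}$, which gives
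\[
\pm D=z\big(y-u_3(V_1)\big)\in\{-xz,\,-z^2,\,0\}.\qedhere
\]
\end{proof}

A \emph{rooted minor} of a disc graph is a minor in which the terminals keep their labels, and are neither deleted nor identified with each other. If $J$ is a rooted minor of $G$, then $Q(J)$ is a minor of $Q(G)$. The construction also behaves well under duality.

\begin{lemma}\label{lem:dual}
For every disc graph $G$ there is a disc graph $G'$ such that $Q(G)^*$ is a minor of $Q(G')$.
\end{lemma}

\begin{proof}
By adding edges we may assume that $G$ is connected and has a cycle $t_1t_2\cdots t_7$ enclosing the rest of the drawing. Read indices modulo 7, and let $f_i$ be the region between the edge $t_it_{i+1}$ of this cycle and the boundary of the disc. Let $G'$ be the dual graph, with one vertex for each region of the disc. It is a disc graph with terminals $t_i'=f_{i+3}$. We show that $Q(G')=Q(G)^*$, working over $\GF(3)$.

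The linear dependencies in the representation of $Q(G)$ are the vectors $g$ with $\partial g\in U$. Join a new vertex outside the disc to all terminals of $G$, and apply planar duality. This shows that the vectors $g$ for which $\partial g$ is supported on the terminals are the vectors $\delta_{G'}q$, where $q$ is a function on the regions. Moreover, with $G'$ suitably oriented, $\partial g=\sum_i d_it_i$, where $d_i=q_i-q_{i-1}$ and $q_i=q(f_i)$.

A zero-sum vector $\sum_i d_it_i$ lies in $U$ if and only if $d_5=-d_6$, $d_6=d_7$, and $d_2=d_4$. In terms of $q$, this system is equivalent to
\[
q_4-q_6=0,\qquad q_4+q_5+q_7=0,\qquad (q_4-q_3)+(q_1-q_2)=0.
\]
These equations say that $q$ is orthogonal to the vectors $u_1,u_2,u_3$ of $G'$. So the null space of the representation of $Q(G)$ is the row space of the representation of $Q(G')$.
\end{proof}

\begin{lemma}\label{lem:notframe}
There are disc graphs $J_1$ and $J_2$ such that neither $Q(J_1)$ nor $Q(J_2)^*$ is a frame matroid.
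\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual} it is enough to find $J_1$. It has two non-terminal vertices $v,w$ and the twelve edges listed below. It can be drawn in the disc, with $w$ placed in the sector bounded by $vt_5$ and $vt_7$ that contains $t_6$.

Work over $\GF(3)$ and drop the coordinate $t_1$. Factoring out $U$ imposes the relations $t_3=0$, $t_4=-t_2$, and $t_6=t_5-t_7$. With respect to the basis $t_2,t_5,t_7,v,w$, the representation is as follows.
\[
\begin{array}{c|c@{\qquad}c|c@{\qquad}c|c}
t_1t_2 & t_2   & vt_5   & v-t_5   & vw   & w-v\\
vt_1   & v     & t_4t_5 & t_5+t_2 & wt_5 & w-t_5\\
vt_2   & v-t_2 & vt_7   & v-t_7   & wt_7 & w-t_7\\
vt_4   & v+t_2 & t_1t_7 & t_7     & wt_6 & w-t_5+t_7
\end{array}
\]
The four edges on the left form a $U_{2,4}$-restriction $L$. The sets on which the coordinates $w$, $t_7$, and $t_5$ vanish are, respectively,
\begin{gather*}
L\cup\{vt_5,t_4t_5\}\cup\{vt_7,t_1t_7\},\\
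L\cup\{vt_5,t_4t_5\}\cup\{vw,wt_5\},\\
L\cup\{vt_7,t_1t_7\}\cup\{vw,wt_7\}.
\end{gather*}
In each line, each pair raises the rank by one and forms a triangle with an earlier element. So these sets are connected non-binary hyperplanes. Their union is connected and spanning, so $Q(J_1)$ is connected. All three avoid $wt_6$, and Lemma~\ref{lem:frame} applies.
\end{proof}

\section{The need for a new basic class}\label{sec:need}
Fix $k$, let $\ell$ be a positive integer to be chosen later, and put
\[
s=16(k+7\ell+2)^2,\qquad m=14(\ell+2s).
\]
Let $\Gamma$ be the cylindrical grid on $\Z_m\times\{0,\dots,m\}$. Its \emph{rings} are the cycles on the sets $\Z_m\times\{b\}$, with ring 0 at the bottom. Its \emph{columns} are the paths on the sets $\{a\}\times\{0,\dots,m\}$. Take seven equally spaced paths in ring 0, each with $\ell$ edges, and contract them to vertices $t_1,\dots,t_7$. The result is a disc graph $G$ in which any two terminals are at distance more than $s$.

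Throughout this section $M=Q(G)$. We write $r_G$ and $\lambda_G$ for the rank and connectivity functions of $M(G)$. Since $U$ has dimension 3,
\begin{equation}\label{eq:ranks}
r_G(X)-3\le r_M(X)\le r_G(X)\ \text{ for all }X,\qquad r(M)=r(M(G))-3.
\end{equation}

We bound the small side of a separation in two steps. The first bound is crude.

\begin{lemma}\label{lem:global}
Every $k$-separating partition $(A,B)$ of $E(M)$ has a side with at most $s$ elements.
\end{lemma}

\begin{proof}
Let $c=\lambda_{M(\Gamma)}(A)$. By \eqref{eq:ranks} and Lemma~\ref{lem:lambda}, $c\le k+7\ell+2$. A \emph{band} is a subgraph of $\Gamma$ induced by two consecutive rings, and a \emph{ladder} is one induced by two consecutive columns. Call such a subgraph \emph{mixed} if it has edges both in $A$ and outside $A$.

Bands and ladders are 2-connected. By restricting to their union, we see that at most $c$ mixed ones can be pairwise vertex-disjoint. As $m$ is even, at most $2c$ bands and at most $2c$ ladders are mixed. In particular some band and some ladder are unmixed.

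Each band meets each ladder in a 4-cycle, so all unmixed bands and ladders lie on the same side of $(A,E(\Gamma)-A)$. An edge on the other side lies in a mixed band and a mixed ladder. There are at most $4(2c)^2\le s$ such edges.
\end{proof}

The second bound is the one that cohesiveness requires. Its proof is a mod 2 analogue of the fact that a critical circular planar network can be recovered from its boundary response~\cite{CGV96,CIM98}. It rests on Shank's observation~\cite{Sha75} that left-right paths in a plane graph are both cycles and cuts.

\begin{lemma}\label{lem:local}
If $A\subseteq E(G)$ and $|A|\le s$, then $|A|\le\binom{\lambda_G(A)+1}{2}$.
\end{lemma}

\begin{proof}
We work over $\GF(2)$. At most $2s$ vertices are incident with $A$. So we can choose a ring $b_0$ with $0<b_0<m$, and a column containing no terminal, such that the vertex set $W$ of their union is incident with no edge of $A$. Call a vertex \emph{remote} if it is neither in $W$ nor adjacent to $W$. Since $G[W]$ is connected, every cut contained in $A$ has the form $\delta S$ for a set $S$ of remote vertices.

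If such a set $S$ is nonempty, then $\delta S$ is not in the cycle space. Indeed, suppose that $S$ has a vertex below ring $b_0$, and let $v$ be a highest such vertex. Then a neighbour of $v$ in the next ring up has degree one in $\delta S$. If $S$ lies above ring $b_0$, use a lowest vertex instead.

Let $Z_1$ and $Z_2$ be the projections of the cycle space and the cut space onto $\GF(2)^A$. Their dimensions are $r_G^*(A)$ and $r_G(A)$. The space $Z_1^\perp$ consists of the cuts contained in $A$, and $Z_2^\perp$ consists of the members of the cycle space contained in $A$. We have just seen that $Z_1^\perp\cap Z_2^\perp=0$. Hence $Z=Z_1\cap Z_2$ satisfies
\[
\dim Z=r_G^*(A)+r_G(A)-|A|=\lambda_G(A).
\]
The coordinatewise products of two vectors of $Z$ span a space of dimension at most $\binom{\dim Z+1}{2}$. So it suffices to show that each unit vector of $\GF(2)^A$ is such a product.

Call $T\subseteq V(G)$ \emph{even} if every remote vertex has even degree in $\delta T$. In that case $\delta T$ is orthogonal to every cut contained in $A$, so $\delta T\cap A\in Z$. Fix $e\in A$. We will find even sets $T,T'$ with
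\begin{equation}\label{eq:product}
\delta T\cap\delta T'\cap A=\{e\}.
\end{equation}

Let $K$ be the component of $G-W$ containing $e$, turned upside down if it lies above ring $b_0$. Then $K$ is an induced subgraph of a graph $\Pi$ obtained from the grid on $\Z\times\Z_{\ge0}$ by contracting finitely many edges of the bottom row. Remote vertices of $K$ have the same incident edges in $\Pi$ as in $G$.

Let $e_i$ be the grid edge from $(i,0)$ to $(i+1,0)$. If $e_i$ is contracted, put $\pi(i)=i$. Otherwise let $\pi(i)$ be the least $j>i$ for which $e_j$ is not contracted. Then $\pi$ is a permutation of $\Z$ with $\pi(i)\ge i$. In the uncontracted grid define the cuts
\[
L_i=\delta\{(a,b):a+b\le i\},\qquad R_j=\delta\{(a,b):a-b>j\}.
\]
They are one-way infinite staircase paths, starting at $(i+1,0)$ and at $(j,0)$ respectively. Each grid edge lies in exactly one $L_i$ and exactly one $R_j$. The pair $(i,j)$ determines the edge and satisfies $j\le i$, with equality only for $e_i$.

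Let $S_i$ be the symmetric difference of $L_i$ and $R_{\pi(i)}$. It contains no contracted edge, so it is a cut of $\Pi$, say $S_i=\delta T_i$. The points $(i+1,0)$ and $(\pi(i),0)$ give the same vertex of $\Pi$. Hence all vertices of $\Pi$ have even degree in $S_i$, and $T_i\cap V(K)$ is an even set in $G$.

Suppose that $e\in L_i\cap R_j$, and let $h=\pi^{-1}(j)$. Then $h\le j\le i$. If $h=i$, then $e=e_i$ and $e_i$ is contracted, which is impossible. So $h<i\le\pi(i)$, and $L_h\cap R_{\pi(i)}=\emptyset$. It follows that $S_h\cap S_i=R_j\cap L_i=\{e\}$. No edge of $A$ is incident with $W$, so \eqref{eq:product} holds for $T=T_h\cap V(K)$ and $T'=T_i\cap V(K)$.
\end{proof}

It remains to see that $M$ keeps the minors of Lemma~\ref{lem:notframe} when a few elements are removed.

\begin{lemma}\label{lem:route}
Let $J$ be a disc graph and $n$ a positive integer. If $\ell$ is large enough, then every minor $M'$ obtained from $M$ by removing at most $n$ elements has a $Q(J)$-minor.
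\end{lemma}

\begin{proof}
Let $\Gamma_p$ be obtained from a cylindrical grid with $p$ rings and $7p$ columns by adding terminals $t_1,\dots,t_7$, and joining $t_i$ to the $i$th block of $p$ consecutive vertices of the first ring. We claim that $J$ is a rooted minor of some $\Gamma_p$. By splitting vertices we may assume that $J$ has maximum degree at most three and that its terminals have degree at most one. Divide the boundary of the disc into seven arcs, each with one terminal in its interior. Redraw $J$, avoiding the centre, with finitely many radial segments and concentric circular arcs, so that terminals are approached radially. Extend the segments to radii and the arcs to circles, and attach the radii ending in the $i$th boundary arc to $t_i$. This exhibits a subdivision of $J$ in $\Gamma_p$ for large $p$.

Now let $\ell\ge p+2n$, and let $D=E(M)-E(M')$. Obtain $G'$ from $G$ by deleting the non-terminal vertices incident with $D$. There are at most $2n$ of these. Every edge of $D$ has a non-terminal end, and no path in $D$ joins two terminals. So $G'$ has no edge in $D$, and contracting edges of $D$ identifies no two vertices of $G'$. Hence $Q(G')$ is a restriction of $M'$.

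The graph $G'$ contains $p$ rings other than ring 0, and $p$ columns starting at each terminal. Their union contains a subdivision of $\Gamma_p$, so $J$ is a rooted minor of $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\ell$ so that Lemma~\ref{lem:route} holds for both graphs of Lemma~\ref{lem:notframe}. Then no minor obtained from $M$ by removing at most $n$ elements is a frame matroid or the dual of one. By Theorem~\ref{thm:nearreg}, $M$ is near-regular.

Let $(A,B)$ be $j$-separating, where $j\le k$. By Lemma~\ref{lem:global} we may assume that $|A|\le s$. Then the terminals lie in distinct components of the graph $(V(G),A)$. A vector in the span of $\{\partial e:e\in A\}$ sums to zero on each of these components, so this span meets $U$ only in 0. Hence $r_M(A)=r_G(A)$, and \eqref{eq:ranks} gives $\lambda_G(A)\le\lambda_M(A)\le j-1$. By Lemma~\ref{lem:local}, $|A|\le\binom j2$.
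\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
Let $k\ge3$ bound the size of the cliques, and let $n$ bound the size of the members of $\mathcal C$. Take $M$ as in Theorem~\ref{thm:main}. The empty matroid is a frame matroid, so $|E(M)|>n$. Thus $M$ is not basic, and must be a sum.

Then $M$ or $M^*$ has the form $P_X(M_1,M_2)\del X$, where $X$ has rank $j-1$ and $|X|\ge\binom j2$ for some $j\le k$. (For 1-, 2-, and 3-sums, $X$ is empty, a point, or a line with at least three points.) The partition $(E(M_1)-X,\,E(M_2)-X)$ is $j$-separating. Both summands are smaller than $M$, so both sides have more than $|X|$ elements. This is impossible, since $M$ is $k$-cohesive.
\end{proof}

\section{Separating a clique from a coclique}\label{sec:four}
For the first part of Theorem~\ref{thm:four} we take a suitable minor of the matroid used to prove Theorem~\ref{thm:mwz}.

\begin{proof}[Proof of Theorem~\ref{thm:four}(1)]
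The matroid $M_{12}$ of \cite[Section 4]{MWZ} has a partition $(X,Y)$ with $M_{12}|X\cong M_{12}^*|Y\cong M(K_4)$. In the representation given there, $Y$ has determinant $\pm\alpha(1-\alpha)$. So $Y$ is a basis and $\lambda(X)=3$. Let $p\ge4$. It is shown in the same section that
\[
M_0=P_Y\big(M(K_{2p}),\,P_X(M(K_{2p}),M_{12})^*\big)
\]
is near-regular. Let $A_0\supseteq Y$ and $B_0\supseteq X$ be the ground sets of the two cliques. Gluing a clique to one side of a partition does not change the result of deleting that side, or of contracting it. Hence $M_0|A_0\cong M_0^*|B_0\cong M(K_{2p})$ and $\lambda_{M_0}(A_0)=3$.

Suppose that $A\subseteq A_0$ and $B\subseteq B_0$ are connected spanning subgraphs of the two cliques, and put $M_{A,B}=M_0\del(A_0-A)/(B_0-B)$. Deleting $A_0-A$ changes neither the deletion nor the contraction of the first side, and the dual statement holds for contracting $B_0-B$. Therefore
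\begin{equation}\label{eq:thin}
M_{A,B}|A=M_0|A,\qquad M_{A,B}^*|B=M_0^*|B,\qquad\lambda_{M_{A,B}}(A)=3.
\end{equation}

Choose $A$ and $B$ to be copies of $K_{p,p}$, with $A$ containing a spanning tree $C$ of the 4-clique $Y$. Let $M=M_{A,B}$. Since $C$ spans $Y$, the set $B_0$ is a separator of $M_0/C$. So $M/C\cong M(K_{p,p}/C)\oplus M(K_{p,p})^*$, which has the required minor when $p$ is large.

Let $(S,T)$ be a partition of $E(M)$ with $\lambda_M(S)\le2$. The matroid $M(K_{p,p})$ is 4-connected. By Lemma~\ref{lem:lambda}, one of $S,T$ has at most two elements in $A$, and one has at most two elements in $B$. Suppose that these are different sides, say $|T\cap A|\le2$ and $|S\cap B|\le2$. Applying \eqref{eq:thin} to the minor $M_{S\cap A,\,T\cap B}$ gives $\lambda_M(S)\ge3$, a contradiction.

So we may assume that $|S\cap A|\le2$ and $|S\cap B|\le2$. Then $S\cap A$ is independent in $M|A$ and $S\cap B$ is independent in $M/A$. Thus $S$ is independent. Dually it is coindependent, so $\lambda_M(S)=|S|$. Hence $M$ is 4-connected.
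\end{proof}

The second part rests on the following calculation.

\begin{lemma}\label{lem:three}
Let $(A,B)$ be a partition of the ground set of a near-regular matroid $M$. If $M|A\cong M^*|B\cong M(K_{d+1})$ and $\lambda_M(A)=d$, then $d\le3$.
\end{lemma}

\begin{proof}
Regard $A$ and $B$ as the edge sets of complete graphs on $V$ and $V'$, with maps $\partial,\delta$ and $\partial',\delta'$. Let $\mathcal N$ be the null space of a $\GF(3)$-representation of $M$. After scaling columns, the vectors of $\mathcal N$ supported on $A$ form $\ker\partial$, and the projection of $\mathcal N$ onto $B$ is the image of $\delta'$. So there is a $V\times V'$ matrix $C$, with all row and column sums zero, such that
\[
\mathcal N=\{(g,\delta'h):\partial g=Ch\},\qquad
\mathcal N^\perp=\{(\delta f,g'):\partial'g'=-C^{\mathsf T}f\}.
\]
When $\spn A$ is identified with $\GF(3)^V_0$, the subspace $\spn A\cap\spn B$ is the column space of $C$. Hence $C$ has rank $d$.

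We claim that the sum of any set $S$ of columns of $C$ has at most three nonzero entries. We may assume that $\emptyset\ne S\ne V'$. The cut determined by $S$ is a circuit of $M/A$. Contracting all but one of its elements gives an extension of $M|A$ by the sum in question. Suppose that this vector has at least four nonzero entries. Contracting an edge of $A$ adds two entries together. By absorbing zeros and adding pairs of equal entries, we reach a zero-sum vector of length four with no zero entry. Up to order it is $(1,1,-1,-1)$. The extension of $M(K_4)$ by this vector is the non-Fano matroid, which is not $\GF(4)$-representable. This proves the claim. By duality, it holds for sums of rows too.

Suppose that $d\ge4$. Keep a nonsingular $4\times4$ submatrix, add the other rows together, and add the other columns together. The resulting $5\times5$ matrix has rank 4 and zero line sums, and it still satisfies both claims. Any four of its rows are independent. The nonzero entries of a row are either $1,-1$ or three equal entries.

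Count the pairs consisting of a row and a set of columns on which that row has nonzero sum. A row of the first kind is in 16 such pairs, and a row of the second kind is in 24. There are 30 nonempty proper sets of columns, so there are at most 90 pairs. Since $3\cdot16+2\cdot24>90$, at least four rows are of the first kind. Being independent, four such rows are the edges of a spanning tree on the five columns. The sum of the columns in one colour class of this tree is nonzero in all four rows. This contradicts the claim.
\end{proof}

Let $N$ be a minor of $M$ such that $N$ or $N^*$ is isomorphic to $M(K_n)$, where $n\ge5$. Let $\rho(X)$ be the rank of $X\cap E(N)$ in this copy of $M(K_n)$. We call $X\subseteq E(M)$ \emph{$N$-small} if $\rho(X)<n-1$. The complement of a disconnected graph is connected. So by Lemma~\ref{lem:lambda}, every partition $(X,Y)$ of $E(M)$ satisfies
\begin{equation}\label{eq:small}
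\max\{\rho(X),\rho(Y)\}=n-1,\qquad\min\{\rho(X),\rho(Y)\}\le\lambda_M(X).
\end{equation}
The next lemma reduces one side of a separation to a clique. The method, which passes through a complete bipartite restriction, is that of Geelen and Nelson~\cite{GN15}.

\begin{lemma}\label{lem:side}
Let $n$ be sufficiently large in terms of $d$, and let $M$ be a ternary matroid with a minor $N\cong M(K_n)$. Let $B$ be an $N$-small set with $\lambda_M(B)=d$, such that $\lambda_M(X)\ge d$ for all $N$-small $X\supseteq B$. Then $M$ has a minor $M'$ with $B\subseteq E(M')$, $M'\del B\cong M(K_{d+1})$, and $\lambda_{M'}(B)=d$.
\end{lemma}

\begin{proof}
Let $q$ be large in terms of $d$, and $n$ large in terms of $q$. We may assume that $M$ is minor-minimal subject to the hypotheses, with $N$ and $B$ fixed. Let $X\supseteq B$ be a maximal $N$-small set with $\lambda_M(X)=d$. Suppose that $X'\supseteq B$ is $N$-small and $\lambda_M(X')\le d$. By \eqref{eq:small}, $\rho(X\cup X')\le2d$, so $X\cup X'$ is $N$-small. Since $\lambda_M(X\cap X')\ge d$, submodularity gives $\lambda_M(X\cup X')=d$. Hence $X'\subseteq X$.

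Let $Y=E(M)-X$. Suppose that $e\in Y-E(N)$, and choose $M_1\in\{M\del e,M/e\}$ having $N$ as a minor. By minimality, $M_1$ has an $N$-small set $X'\supseteq B$ with $\lambda_{M_1}(X')<d$. Then $\lambda_M(X'\cup e)\le d$, so $e\in X$, a contradiction. Thus $Y\subseteq E(N)$, and $N=M/C\del D$ with $C,D\subseteq X$.

Since $\rho(X)\le d$, the set $Y$ contains all edges of $K_n$ that avoid some set of $2d$ vertices. In a $\GF(3)$-representation of $M$, the space $\spn Y\cap\spn C$ has dimension at most $d$. So $M|Y$ has a representation by vectors $(\partial e,\gamma_e)$ with $\gamma_e\in\GF(3)^d$. Take a large complete bipartite subgraph in $Y$, oriented from one side to the other. By the bipartite Ramsey theorem it contains a copy $R$ of $K_{q,q}$ on which $\gamma$ is constant. On $R$, the vector $\gamma_e$ is a linear function of $\partial e$. Hence $M|R\cong M(K_{q,q})$.

Suppose that $B\subseteq Z\subseteq E(M)-R$ and $\lambda_M(Z)<d$. As $\rho(R)>d$, \eqref{eq:small} shows that $Z$ is $N$-small, contrary to the hypothesis. So Theorem~\ref{thm:link} gives a minor $M_2$ on $R\cup B$ with $M_2|R=M|R$ and $\lambda_{M_2}(B)=d$.

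Represent $M_2$ so that each $e\in R$ is the vector $\partial e$, and let $w_1,\dots,w_d$ be a basis of $\spn R\cap\spn B$. Label each vertex $v$ of $K_{q,q}$ by $(w_1(v),\dots,w_d(v))$, and choose vertices $v_1,\dots,v_d$ with independent labels. As $q$ is large, we can partition the vertices into sets $V_0,\dots,V_d$ as follows. For $i\ge1$, the set $V_i$ consists of $v_i$ and, from each side of $K_{q,q}$, three further vertices with equal labels. The remaining set $V_0$ meets both sides.

Each $V_i$ induces a connected subgraph, and any two of these sets are joined by an edge. Contract a spanning tree of each, and delete loops and parallel edges from $R$, to obtain $M'$ with $M'\del B\cong M(K_{d+1})$. For $i\ge1$, the labels in $V_i$ sum to the label of $v_i$. So no nonzero vector of $\spn R\cap\spn B$ sums to zero on every $V_i$. The contracted set is therefore skew to $B$, and $M'|B=M_2|B$. Also $M'/(E(M')-B)=M_2/R$. Hence $\lambda_{M'}(B)=d$.
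\end{proof}

Let $N_1\cong M(K_n)$ and $N_2\cong M(K_n)^*$ be minors of $M$. A partition $(A,B)$ of $E(M)$ \emph{splits} them if $B$ is $N_1$-small and $A$ is $N_2$-small.

\begin{theorem}\label{thm:gap}
Let $n$ be sufficiently large in terms of $k$. Let $M$ be a near-regular matroid with minors $N_1\cong M(K_n)$ and $N_2\cong M(K_n)^*$. If some $k$-separating partition splits them, then so does some $4$-separating partition.
\end{theorem}

\begin{proof}
Choose a splitting partition $(A,B)$ with $d=\lambda_M(A)$ as small as possible. Then Lemma~\ref{lem:side} applies to $M,N_1,B$, and also to $M^*,N_2^*,A$. We obtain minors $M_1$ on $A'\cup B$ and $M_2$ on $A\cup B'$, where $A'\subseteq A$ and $B'\subseteq B$, such that
\[
M_1|A'\cong M_2^*|B'\cong M(K_{d+1}),\qquad\lambda_{M_1}(B)=\lambda_{M_2}(A)=d.
\]
Let $M'$ be the minor on $A'\cup B'$ obtained by performing both sets of deletions and contractions. By Lemma~\ref{lem:lambda}(2), $M_2\del B'=M\del B$ and $M_2/B'=M/B$. Removing $A-A'$ gives $M'\del B'=M_1\del B$ and $M'/B'=M_1/B$. Hence $M'|A'\cong M(K_{d+1})$ and $\lambda_{M'}(A')=d$. In the same way $(M')^*|B'\cong M(K_{d+1})$. By Lemma~\ref{lem:three}, $d\le3$.
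\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}(2)]
Choose $n\ge6$ so that Theorem~\ref{thm:gap} holds with $k=5$. Let $M$ be near-regular with a minor $N_1\oplus N_2$, where $N_1\cong N_2^*\cong M(K_n)$. Pass from this minor up to $M$, one element at a time. The first matroid in the sequence has a 1-separating partition that splits $N_1$ and $N_2$. If one matroid in the sequence has a 4-separating splitting partition, then the next has a 5-separating one by Lemma~\ref{lem:lambda}, and hence a 4-separating one by Theorem~\ref{thm:gap}.

So $M$ has a splitting partition $(A,B)$ with $\lambda_M(A)\le3$. By \eqref{eq:small}, $A$ contains a spanning set of $N_1$, and $B$ contains all but at most six elements of $N_2$. Thus $r_M(A)\ge n-1>3$ and $r_M(B)\ge\binom{n-1}2-6>3$. Both ranks exceed $\lambda_M(A)$, so neither side is spanning.
\end{proof}

\section{Conjectures}\label{sec:conj}
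Corollary~\ref{cor:false} depends on the convention that summands are smaller than their sum. The definition of graph clique sums in \cite{MWZ} does not mention this condition. If it is dropped, then $\Delta$-$Y$ exchanges become 3-clique sums with $M(K_4)$, and $Y$-$\Delta$ exchanges become their duals. By \cite{CGV96,CIM98}, these exchanges, together with series and parallel reductions and the removal of loops and pendant edges, reduce every connected disc graph to one of bounded size without eliminating a terminal. So our examples say nothing against the following weak form of Conjecture~\ref{con:mwz}, which we have not been able to decide. It asks for a way to generate the class, and no longer for a decomposition into smaller matroids.

\begin{conjecture}
Conjecture~\ref{con:mwz} holds if the summands are allowed to have any size.
\end{conjecture}

For a decomposition in the sense of Theorem~\ref{thm:seymour}, new basic classes or new operations are needed, and the matroids $Q(G)$ are a natural class to add. They are projections of graphic matroids along a 3-dimensional subspace, so they are consistent with the description by bounded-rank perturbations proposed in \cite{GGW15}. The examples of Section~\ref{sec:need} have triangles and triads, so they do not conflict with \cite{CGOZ}.

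Finally, Theorem~\ref{thm:four}(2) assumes that the clique and the coclique occur together in a single minor, whereas Theorem~\ref{thm:mwz} only asks for each to occur. We expect that this makes no difference.

\begin{conjecture}
There is an integer $n$ such that no vertically $5$-connected near-regular matroid has both an $M(K_n)$-minor and an $M(K_n)^*$-minor.
\end{conjecture}

\end{document}
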